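\documentclass[11pt]{amsart}
\usepackage[british]{babel}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\defeq}{\mathrel{\mathop:}=}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
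\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Prob}{Prob}

\begin{document}
\setlist{noitemsep}

\title{A variational principle for the asymptotic uniform complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine Schneider's asymptotic uniform complexity for every dynamical system on a uniform space. It equals one if the system is amenable and two if it is not, with a single exception: it equals two on the disjoint union of a finite system and a non-amenable one. The same dichotomy holds for joins of any number of translates, without any freeness assumption. These results follow from a variational principle, which expresses the growth of uniform complexities under prescribed joins as a minimum over probability measures. We also show that the mean topological matching number is one for all amenable systems and zero for all others. Finally, we bound the growth of uniform complexities under Lipschitz-automorphisms sharply in terms of Hausdorff dimension. In particular, every compact metric space of Hausdorff dimension zero carries a probability measure invariant under all of its Lipschitz-automorphisms.
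\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Amenability of a discrete group can be detected by counting points in finite sets. For topological groups, and more generally for groups acting on uniform spaces, two substitutes for this kind of counting have been proposed. One uses matchings between finite sets, the other uses cardinalities of finite uniform coverings.

The first approach is due to Schneider and Thom \cite{ST17} and leads to the \emph{mean topological matching number} $\mu(X,G)\in[0,1]$ of a dynamical system $(X,G)$. They prove that $\mu(X,G)=1$ implies amenability, and they obtain the converse when all non-empty open subsets of $X$ are infinite, as well as for Hausdorff topological groups. For groups, the theory is carried further in \cite{ST18}. The second approach is due to Schneider \cite{Sch15}. His \emph{asymptotic uniform complexity} $\omega(X,G)\in[1,2]$ measures how much a fine covering must grow when it is joined with a translate. He shows that $\omega(X,G)\geq 2-\mu(X,G)$. For perfect Hausdorff spaces he proves equality, so that amenability is then equivalent to $\omega(X,G)=1$ \cite[Theorems~6.3 and~6.7, Corollary~6.8]{Sch15}. Under the additional hypothesis of topological freeness, he obtains the corresponding criterion for joins of arbitrarily many translates \cite[Theorem~7.3]{Sch15}. These results leave open which values the invariants take and which of the hypotheses are needed.

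We answer both questions. Our main result is a variational principle (Theorem~\ref{thm:variational}). Let $S$ be the Samuel compactification of $X$, let $S'$ be its set of non-isolated points, and write $N(\cV)$ for the uniform complexity of a finite uniform covering $\cV$. If $S$ is infinite, then the principle states in its simplest form that
\[
 \sup_{\cU}\ \inf_{\cV\text{ refining }\cU}\frac{N\bigl(\bigvee_{g\in E}g(\cV)\bigr)}{N(\cV)}
 \ =\ \min_{\nu\in\Prob(S')}\Bigl\|\bigvee\nolimits_{g\in E}g\nu\Bigr\|
\]
for every finite non-empty set $E$ of automorphisms of $X$. The norm on the right is the total mass of the least measure dominating all the translates $g\nu$.

From this we compute $\omega(X,G)$, together with its analogues $\omega_k(X,G)$ for joins of $k\leq\infty$ translates, for all dynamical systems (Theorem~\ref{thm:dichotomy}). The only values are $1$ and $k$. The value $1$ characterizes amenability, unless $S$ splits into a finite part and a non-amenable part. Thus topological freeness can be dropped from \cite[Theorem~7.3]{Sch15} (Corollary~\ref{cor:perfect}), and both amenability criteria hold for every topological group (Corollary~\ref{cor:groups}). We also prove a zero-one law for $\mu(X,G)$ (Theorem~\ref{thm:matching}) and find exactly when $\omega(X,G)=2-\mu(X,G)$ (Corollary~\ref{cor:equation}).

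Schneider applies his invariant to show that the Lipschitz-automorphisms of a precompact pseudo-metric space of entropic (that is, upper box) dimension zero preserve a mean \cite[Theorem~8.2]{Sch15}. We replace the entropic dimension by the Hausdorff dimension of the completion, and we prove a sharp inequality valid in every finite dimension (Theorem~\ref{thm:dimension}). For this we construct, on an arbitrary compact metric space of finite Hausdorff dimension, a one-sided analogue of the conformal measures of Patterson \cite{Pat76} and Sullivan \cite{Sul79} (Theorem~\ref{thm:subconformal}). The closest later work known to us is that of Gorodetski, Kleptsyn and Monakov \cite{GKM22}; see also \cite{Mon24}. They show that, under a moment condition, random bi-Lipschitz maps of a compact manifold without a common invariant measure have H\"older regular stationary measures. In that setting, non-empty closed invariant sets therefore have positive dimension. Our result needs no ambient manifold and gives an optimal bound, but it makes no assertion about stationary measures.

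Sections~\ref{sec:uniform} and~\ref{sec:amenability} collect what we need about coverings and measures. Section~\ref{sec:configurations} contains the construction that takes the place of topological freeness, and Section~\ref{sec:variational} proves the variational principle. The two invariants are computed in Sections~\ref{sec:complexity} and~\ref{sec:matching}. Section~\ref{sec:dimension} treats metric spaces.

\section{Uniform spaces}\label{sec:uniform}

We begin by fixing notation, which mostly agrees with that of \cite{Sch15}. Uniform spaces are non-empty and need not be Hausdorff. The set of finite non-empty subsets of a set $A$ is written $\cF_+(A)$. For families of sets, $\cU\preceq\cV$ means that $\cV$ \emph{refines} $\cU$, i.e., each member of $\cV$ lies in a member of $\cU$. The \emph{join} $\cU\vee\cV$ consists of all sets $U\cap V$ with $U\in\cU$ and $V\in\cV$, and $\St(x,\cU)$ is the union of the members of $\cU$ containing $x$. Given a finite non-empty set $E$ of bijections, we abbreviate
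\[
 \cV^E\defeq\bigvee\nolimits_{g\in E}g(\cV),\qquad EF\defeq\bigcup\nolimits_{g\in E}g(F).
\]

Let $X$ be a uniform space with automorphism group $\Aut(X)$. Its finite uniform coverings form a set $\cN(X)$ directed by $\preceq$. The \emph{uniform complexity} of $\cV\in\cN(X)$ is
\[
 N(\cV)\defeq\min\{|\cM| \mid \cM\in\cN(X),\ \cV\preceq\cM\}.
\]
It is invariant under $\Aut(X)$ and does not decrease under refinement. A covering $\cM$ attaining the minimum will be called an \emph{optimal refinement} of $\cV$. No member of an optimal refinement is contained in another one. In particular, no member is empty.

The \emph{Samuel compactification} of $X$ is the Gelfand spectrum $S=S(X)$ of the algebra $UC_b(X)$ of bounded uniformly continuous real functions, together with the evaluation map $\iota\colon X\to S$. We use the following standard facts (see \cite{Isb64}).
\begin{enumerate}
\item[(S1)] $S$ is a compact Hausdorff space, $\iota$ is uniformly continuous with dense image, and $f\mapsto f\circ\iota$ is an isomorphism of $C(S)$ onto $UC_b(X)$. If $X$ is Hausdorff, then $\iota$ is injective.
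\item[(S2)] A finite covering of $X$ is uniform if and only if it is refined by $\iota^{-1}(\cO)$ for some finite open covering $\cO$ of $S$.
\item[(S3)] $\Aut(X)$ acts on $S$ by homeomorphisms, and $\iota$ is equivariant.
\end{enumerate}
To find $\cO$ in (S2), extend a subordinate uniformly continuous partition of unity to $S$ and take the sets where its members are positive. By (S2), every fibre of $\iota$ lies in some member of any given finite uniform covering.

Throughout, $S'$ denotes the set of non-isolated points of $S$. It is closed and invariant, and it is empty precisely if $S$ is finite. Since $\iota(X)$ is dense, it contains all isolated points of $S$, and it meets every neighbourhood of a point of $S'$ in an infinite set.

Both lemmata of this section come from \cite{Sch15}. The first is the excision construction from the proof of \cite[Theorem~6.7]{Sch15}, transferred to $S$.

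\begin{lem}\label{lem:excision}
Let $\cO$ be a finite open covering of $S$ and let $F\in\cF_+(\iota(X))$. For $x\in F$ put $O_x\defeq\St(x,\cO)\setminus(F\setminus\{x\})$. Then
\[
 \cO[F]\defeq\{O\setminus F\mid O\in\cO\}\cup\{O_x\mid x\in F\}
\]
is a finite open covering of $S$, and $N(\iota^{-1}(\cO[F]))\geq|F|$.
\end{lem}

\begin{proof}
Finite subsets of $S$ are closed and $x\in O_x$, so $\cO[F]$ is an open covering. Choose one preimage in $X$ for each point of $F$. No member of $\iota^{-1}(\cO[F])$ contains two of these preimages, and neither does a member of any refinement.
\end{proof}

\begin{lem}[{\cite[Lemma~4.8]{Sch15}}]\label{lem:hall}
Let $\cM$ be an optimal refinement of $\cV\in\cN(X)$, and let $\cW\in\cN(X)$ refine $\cV$. Then there is an injection $\phi\colon\cM\to\cW$ such that every $M\in\cM$ meets $\phi(M)$.
\end{lem}

\begin{proof}
Given $\cA\subseteq\cM$, let $\cB$ consist of the members of $\cW$ that meet $\bigcup\cA$. The family $(\cM\setminus\cA)\cup\cB$ is refined by $\cM\vee\cW$, so it is a uniform covering, and it refines $\cV$. Optimality gives $|\cB|\geq|\cA|$. Now Hall's marriage theorem \cite{Hal35} applies.
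\end{proof}

\section{Measures and amenability}\label{sec:amenability}

This section introduces the functional that appears in the variational principle and describes its behaviour in the absence of invariant measures.

Let $Z$ be a non-empty compact Hausdorff space. A \emph{measure} on $Z$ is a finite positive regular Borel measure $\nu$, and $\|\nu\|\defeq\nu(Z)$. Measures carry the weak-$*$ topology, in which the set $\Prob(Z)$ of probability measures is compact. For a homeomorphism $g$ we put $(g\nu)(A)\defeq\nu(g^{-1}(A))$. The relation $\nu\leq\lambda$ may be tested on Borel sets or, equivalently, on non-negative continuous functions. The measures form a lattice: $\nu\vee\lambda$ and $\nu\wedge\lambda$ are obtained by taking the maximum and the minimum of the densities with respect to any dominating measure. Hence
\begin{align}
 \|\nu\vee\lambda\|&=\|\nu\|+\|\lambda\|-\|\nu\wedge\lambda\|,\label{eq:lattice}\\
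 \|\nu\wedge\lambda\|&=\inf\Bigl\{\int f\,d\nu+\int(1-f)\,d\lambda\Bigm| f\in C(Z),\ 0\leq f\leq1\Bigr\},\label{eq:meet}
\end{align}
where the second formula uses the density of $C(Z)$ in $L^1(\nu+\lambda)$.

A \emph{dynamical system} $(X,G)$ consists of a uniform space $X$ and a subgroup $G$ of $\Aut(X)$. It is \emph{amenable} if $UC_b(X)$ has a $G$-invariant mean. By (S1) and the Riesz representation theorem, this holds exactly if $S$ carries a $G$-invariant probability measure. We regard $\Prob(S')$ as a subset of $\Prob(S)$.

\begin{remark}\label{rem:isolated}
Compact subsets of $S\setminus S'$ are finite. By regularity, a measure $\nu\in\Prob(S)$ therefore belongs to $\Prob(S')$ as soon as $\nu(\{p\})=0$ for each isolated point $p$.
\end{remark}

For the rest of this section, let $G$ be a group acting on $Z$ by homeomorphisms.

\begin{definition}
For $E\in\cF_+(G)$ and $\nu\in\Prob(Z)$, let $\Lambda_E(\nu)\defeq\bigl\|\bigvee_{g\in E}g\nu\bigr\|$.
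\end{definition}

We have $1\leq\Lambda_E(\nu)\leq|E|$, and $\Lambda_E(\nu)=1$ if $\nu$ is invariant.

\begin{lem}\label{lem:lsc}
The function $\Lambda_E$ is lower semicontinuous on $\Prob(Z)$.
\end{lem}

\begin{proof}
For $c\geq1$, the pairs $(\nu,\lambda)$ with $\nu\in\Prob(Z)$, $\|\lambda\|\leq c$ and $g\nu\leq\lambda$ for all $g\in E$ form a compact set. Its projection to the first coordinate is $\{\nu\mid\Lambda_E(\nu)\leq c\}$.
\end{proof}

The next lemma is a form of the classical alternative between invariant measures and weakly wandering sets \cite{HI69}. We prove it by the minimal-norm argument of Alaoglu and Birkhoff \cite{AB40}.

\begin{lem}\label{lem:singular}
Suppose that $Z$ carries no $G$-invariant probability measure. Then $\inf_{g\in G}\|g\nu\wedge\lambda\|=0$ for any two measures $\nu$ and $\lambda$ on $Z$.
\end{lem}

\begin{proof}
By compactness of $\Prob(Z)$, some finitely generated subgroup $\Gamma$ of $G$ has no invariant probability measure. Assume that $\|g\nu\wedge\lambda\|\geq c>0$ for all $g\in\Gamma$. Choose summable weights $c_g>0$ and put $\sigma\defeq\sum_{g\in\Gamma}c_g\,g(\nu+\lambda)$. This measure is quasi-invariant under $\Gamma$, so
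\[
 \pi(g)\xi\defeq\Bigl(\frac{d(g\sigma)}{d\sigma}\Bigr)^{1/2}\,\xi\circ g^{-1}
\]
defines an orthogonal representation of $\Gamma$ on the real Hilbert space $L^2(\sigma)$. For a measure $\rho\ll\sigma$ let $\xi_\rho\defeq(d\rho/d\sigma)^{1/2}$. Then $\pi(g)\xi_\rho=\xi_{g\rho}$, and the inequality $\sqrt{uv}\geq\min\{u,v\}$ yields
\[
 \langle\pi(g)\xi_\nu,\xi_\lambda\rangle\geq\|g\nu\wedge\lambda\|\geq c\qquad(g\in\Gamma).
\]
Let $\xi$ be the unique vector of least norm in the closed convex hull of $\pi(\Gamma)\xi_\nu$. It is non-negative and $\Gamma$-invariant, and $\langle\xi,\xi_\lambda\rangle\geq c$. Thus $\xi^2\sigma$ is a non-zero $\Gamma$-invariant measure, contrary to the choice of $\Gamma$.
\end{proof}

\begin{cor}\label{cor:singular}
Suppose that $Z$ carries no $G$-invariant probability measure. For each integer $k\geq1$ and each $\epsilon>0$, there is a finite family $\cE\subseteq\cF_+(G)$ of sets with at most $k$ elements such that $\max_{E\in\cE}\Lambda_E(\nu)>k-\epsilon$ for all $\nu\in\Prob(Z)$.
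\end{cor}

\begin{proof}
Let $\nu\in\Prob(Z)$. Starting from any $g_1\in G$, use Lemma~\ref{lem:singular} to choose $g_2,\dots,g_k$ with $\|g_j\nu\wedge\bigvee_{i<j}g_i\nu\|<\epsilon/k$. Then $\Lambda_{\{g_1,\dots,g_k\}}(\nu)>k-\epsilon$ by \eqref{eq:lattice}. So the sets $\{\nu\mid\Lambda_E(\nu)>k-\epsilon\}$ with $|E|\leq k$ cover $\Prob(Z)$. They are open by Lemma~\ref{lem:lsc}, whence finitely many of them suffice.
\end{proof}

\section{Finite configurations}\label{sec:configurations}

To bound the complexity of a join of translates of $\cO[F]$, we shall group the points of the translates of $F$ into few small blocks, each containing at most one point of each translate. If the action is not free, then the translates may be forced to overlap, and the groupings must agree on the overlaps. We achieve this by recording where two group elements coincide before we choose any points.

\begin{prop}\label{prop:configuration}
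Let $(X,G)$ be a dynamical system, let $\nu\in\Prob(S')$ and $H\in\cF_+(G)$, and let $\cO$ be a finite open covering of $S$. Then there is $b\in\mathbb N$ with the following property. For every integer $m>b$ there exist $F\in\cF_+(\iota(X))$ with $|F|\geq m-b$ and a partition $\cY$ of $HF$ such that
\begin{enumerate}
\item[(1)] $|Y\cap g(F)|\leq1$ for all $Y\in\cY$ and $g\in H$,
\item[(2)] $g(\cO)\preceq\cY$ for all $g\in H$,
\item[(3)] for each $E\in\cF_+(H)$, at most $m\Lambda_E(\nu)$ members of $\cY$ meet $EF$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\cC$ be the finite Borel partition of $S$ generated by the open sets $g(O)$ and the closed sets
\[
 \Delta_{g,h}\defeq\{y\in S\mid g^{-1}(y)=h^{-1}(y)\},
\]
where $g,h\in H$ and $O\in\cO$. Let $\cD$ be the partition formed by the non-empty members of $\bigvee_{g\in H}g^{-1}(\cC)$, and put $b\defeq|\cD|$. Fix $m>b$.

For each $D\in\cD$ with $\nu(D)>0$, choose a point of $D\cap S'$ and list it $\lfloor m\nu(D)\rfloor$ times. This gives a sequence $p_1,\dots,p_n$ in $S'$ with $n\geq m-b$. For $g\in H$ and $C\in\cC$ let $I(g,C)\defeq\{i\mid g(p_i)\in C\}$. As $g^{-1}(C)$ is a union of members of $\cD$,
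\begin{equation}\label{eq:count}
 |I(g,C)|\leq m\,(g\nu)(C).
\end{equation}
Give each pair $(g,i)\in H\times\{1,\dots,n\}$ the label
\[
 \ell(g,i)\defeq\bigl(C,\ |\{j\in I(g,C)\mid j\leq i\}|\bigr),\qquad\text{where }g(p_i)\in C\in\cC .
\]
For fixed $g$, the map $i\mapsto\ell(g,i)$ is injective. Moreover,
\begin{equation}\label{eq:labels}
 g(p_i)=h(p_i)\ \Longrightarrow\ \ell(g,i)=\ell(h,i).
\end{equation}
Indeed, if $g(p_i)=h(p_i)\in C$, then $C$ meets $\Delta_{g,h}$ and hence lies in $\Delta_{g,h}$. Therefore $g^{-1}(C)=h^{-1}(C)$, and so $I(g,C)=I(h,C)$.

Next we move the points into general position inside $\iota(X)$. Each $p_i$ has a neighbourhood $W_i$ such that, for all $x\in W_i$, $g,h\in H$ and $O\in\cO$,
\begin{align}
 g(p_i)\in h(O)\ &\Longrightarrow\ g(x)\in h(O),\label{eq:close}\\
 g(p_i)\neq h(p_i)\ &\Longrightarrow\ g(x)\neq h(x).\label{eq:apart}
\end{align}
Since $p_i\in S'$, the set $W_i\cap\iota(X)$ is infinite. We may thus choose successively
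\[
 x_i\in(W_i\cap\iota(X))\setminus\{g^{-1}h(x_j)\mid g,h\in H,\ j<i\}.
\]
The set $F\defeq\{x_1,\dots,x_n\}$ has $n$ elements. Suppose that $g(x_i)=h(x_j)$ with $g,h\in H$. Then $i=j$ by construction, so $g(p_i)=h(p_i)$ by \eqref{eq:apart}, and $\ell(g,i)=\ell(h,j)$ by \eqref{eq:labels}. Consequently, $g(x_i)\mapsto\ell(g,i)$ is a well-defined map on $HF$. Let $\cY$ be the set of its non-empty fibres.

Assertion (1) holds because $i\mapsto\ell(g,i)$ is injective. For (2), let $h\in H$ and let $Y\in\cY$ have label $(C,j)$. By the definition of $\cC$, there is $O\in\cO$ with $C\subseteq h(O)$. Each point of $Y$ has the form $g(x_i)$ with $g(p_i)\in C$, so $Y\subseteq h(O)$ by \eqref{eq:close}. For (3), let $\lambda\defeq\bigvee_{g\in E}g\nu$. By \eqref{eq:count}, the number of labels occurring on $EF$ is
\[
 \sum_{C\in\cC}\max_{g\in E}|I(g,C)|\leq m\sum_{C\in\cC}\lambda(C)=m\Lambda_E(\nu).\qedhere
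\]
\end{proof}

\section{The variational principle}\label{sec:variational}

The two covering invariants of \cite{Sch15} differ only in the joins that they take into account. We treat them together by prescribing an arbitrary finite family of joins.

\begin{definition}
Let $X$ be a uniform space and let $\cE$ be a finite non-empty subset of $\cF_+(\Aut(X))$. We put
\[
 \kappa(X,\cE)\defeq\sup_{\cU\in\cN(X)}\inf\Bigl\{\max_{E\in\cE}\frac{N(\cV^E)}{N(\cV)}\Bigm|\cV\in\cN(X),\ \cU\preceq\cV\Bigr\}.
\]
\end{definition}

Since $\cV^E$ refines a translate of $\cV$, we always have $\kappa(X,\cE)\geq1$.

\begin{thm}\label{thm:variational}
Let $X$ be a uniform space and let $\cE$ be a finite non-empty subset of $\cF_+(\Aut(X))$. If $S$ is finite, then $\kappa(X,\cE)=1$. If $S$ is infinite, then
\[
 \kappa(X,\cE)=\min_{\nu\in\Prob(S')}\ \max_{E\in\cE}\Lambda_E(\nu).
\]
\end{thm}

\begin{proof}
If $S$ is finite, then the fibres of $\iota$ form a covering $\cP\in\cN(X)$ that refines every member of $\cN(X)$. In particular $N(\cP^E)\leq N(\cP)$, and so $\kappa(X,\cE)=1$. From now on let $S$ be infinite. The minimum in the statement exists by Lemma~\ref{lem:lsc}.

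($\leq$) Let $\nu\in\Prob(S')$ and $\cU\in\cN(X)$. Finite open coverings of $S$ have finite open star-refinements. So (S2) provides a finite open covering $\cO$ of $S$ with
\[
 \cU\preceq\{\iota^{-1}(\St(x,\cO))\mid x\in S\}.
\]
Apply Proposition~\ref{prop:configuration} with $H\defeq\bigcup\cE$ to obtain $b$ and, for any $m>b$, a set $F$ and a partition $\cY$. Put $\cA\defeq\cO[F]$ and $\cV\defeq\iota^{-1}(\cA)$. Then $\cV\in\cN(X)$ refines $\cU$, and $N(\cV)\geq m-b$ by Lemma~\ref{lem:excision}.

Let $E\in\cE$ and $Y\in\cY$. For $g\in E$, the set $g^{-1}(Y)$ lies in some $O\in\cO$ and contains at most one point of $F$. If it contains none, then it lies in $O\setminus F$. If it contains $x\in F$, then it lies in $O_x$. In either case $Y$ lies in a member of $g(\cA)$. As this holds for every $g\in E$, the block $Y$ lies in a member of $\cA^E$. Hence $EF$ is covered by at most $m\Lambda_E(\nu)$ members of $\cA^E$. The complement $S\setminus EF$ is covered by $\{O\setminus F\mid O\in\cO\}^E$, which consists of at most $|\cO|^{|H|}$ members of $\cA^E$. Together these sets form an open covering of $S$. Its preimage under $\iota$ is a uniform covering contained in $\cV^E$. Therefore
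\[
 \max_{E\in\cE}\frac{N(\cV^E)}{N(\cV)}\leq\frac{m\max_{E\in\cE}\Lambda_E(\nu)+|\cO|^{|H|}}{m-b}.
\]
Letting $m\to\infty$, we obtain $\kappa(X,\cE)\leq\max_{E\in\cE}\Lambda_E(\nu)$.

($\geq$) Put $c\defeq\kappa(X,\cE)$, which is finite by the first part. For each $\alpha=(\cU,j)$ in the directed set $\cN(X)\times\{1,2,\dots\}$, choose $\cV_\alpha\in\cN(X)$ refining $\cU$ such that
\[
 N(\cV_\alpha^E)\leq(c+1/j)\,n_\alpha\quad(E\in\cE),\qquad\text{where }n_\alpha\defeq N(\cV_\alpha).
\]
As $\iota(X)$ is infinite, Lemma~\ref{lem:excision} shows that $n_\alpha\to\infty$. Let $\cM_\alpha$ and $\cW_{\alpha,E}$ be optimal refinements of $\cV_\alpha$ and $\cV_\alpha^E$, respectively. Pick a point $x_A$ in each member $A$ of these coverings, and define measures on $S$ by
\[
 \nu_\alpha\defeq\frac1{n_\alpha}\sum_{M\in\cM_\alpha}\delta_{\iota(x_M)},\qquad
 \lambda_{\alpha,E}\defeq\frac1{n_\alpha}\sum_{W\in\cW_{\alpha,E}}\delta_{\iota(x_W)}.
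\]
After passing to a subnet, we have $\nu_\alpha\to\nu\in\Prob(S)$ and $\lambda_{\alpha,E}\to\lambda_E$ with $\|\lambda_E\|\leq c$ for all $E\in\cE$.

We first check that $\nu\in\Prob(S')$. Let $p\in S$ be isolated and put $Q\defeq\iota^{-1}(\{p\})$. Eventually $\cM_\alpha$ refines the uniform covering $\{Q,X\setminus Q\}$. By (S2), some $M_0\in\cM_\alpha$ contains $Q$. Any $M\in\cM_\alpha$ with $\iota(x_M)=p$ then satisfies $M\subseteq Q\subseteq M_0$, so $M=M_0$ by optimality. Thus $\nu_\alpha(\{p\})\leq1/n_\alpha$. The indicator function of $\{p\}$ is continuous, whence $\nu(\{p\})=0$. Now Remark~\ref{rem:isolated} applies.

It remains to show that $g\nu\leq\lambda_E$ for $g\in E\in\cE$, since this gives $\Lambda_E(\nu)\leq c$. Let $f\in C(S)$ be non-negative and let $\epsilon>0$. Eventually $u\defeq f\circ g\circ\iota$ varies by at most $\epsilon$ on each member of $\cV_\alpha$. Since $g^{-1}(\cW_{\alpha,E})$ refines $\cV_\alpha$, Lemma~\ref{lem:hall} yields an injection $\phi\colon\cM_\alpha\to\cW_{\alpha,E}$ such that each $M$ meets $g^{-1}(\phi(M))$. The function $u$ varies by at most $\epsilon$ on both of these sets, so
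\[
 f(g(\iota(x_M)))=u(x_M)\leq u(g^{-1}(x_{\phi(M)}))+2\epsilon=f(\iota(x_{\phi(M)}))+2\epsilon .
\]
Averaging over $M$, and using that $\phi$ is injective and $f\geq0$, we find
\[
 \int f\circ g\,d\nu_\alpha\leq\int f\,d\lambda_{\alpha,E}+2\epsilon .
\]
Passing to the limit and then letting $\epsilon\to0$ gives $\int f\,d(g\nu)\leq\int f\,d\lambda_E$, as required.
\end{proof}

\section{Asymptotic uniform complexity}\label{sec:complexity}

We now let the family $\cE$ vary and compute the resulting invariants.

\begin{definition}
Let $(X,G)$ be a dynamical system and let $k\in\{2,3,\dots\}\cup\{\infty\}$. We define $\omega_k(X,G)$ to be the supremum of $\kappa(X,\cE)$ over all finite non-empty families $\cE\subseteq\cF_+(G)$ whose members have at most $k$ elements.
\end{definition}

Since $N(\cV^{\{g,h\}})=N(\cV\vee g^{-1}h(\cV))$, the number $\omega_2(X,G)$ is the \emph{asymptotic uniform complexity} of \cite[Definition~6.1]{Sch15},
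\[
 \omega(X,G)=\sup_{E\in\cF_+(G)}\ \sup_{\cU\in\cN(X)}\inf\Bigl\{\max_{g\in E}\frac{N(\cV\vee g(\cV))}{N(\cV)}\Bigm|\cV\in\cN(X),\ \cU\preceq\cV\Bigr\}.
\]
Since $\kappa(X,\cE)\leq\kappa(X,\{\bigcup\cE\})$, we also have $\omega_\infty(X,G)=\sup_{E\in\cF_+(G)}\kappa(X,\{E\})$. This is the quantity studied in \cite[Theorem~7.3]{Sch15}.

\begin{definition}
A dynamical system $(X,G)$ is called \emph{exceptional} if $S$ is the disjoint union of a non-empty finite invariant set $P$ and a non-empty closed invariant set $Z$ that carries no invariant probability measure.
\end{definition}

In this situation $P$ is open, so it consists of isolated points. Exceptional systems are amenable, because the uniform distribution on $P$ is invariant. An example is obtained by adding an isolated fixed point to any non-amenable system.

\begin{lem}\label{lem:exceptional}
For a dynamical system $(X,G)$, the following are equivalent.
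\begin{enumerate}
\item[(1)] $S$ is finite or $S'$ carries an invariant probability measure.
\item[(2)] $(X,G)$ is amenable and not exceptional.
\end{enumerate}
\end{lem}

\begin{proof}
(1)$\Longrightarrow$(2). Amenability is clear. If $S=P\cup Z$ were a decomposition as in the definition, then $Z$ would be infinite and would contain $S'$. Both alternatives in (1) would fail.

(2)$\Longrightarrow$(1). Suppose that $(X,G)$ is amenable and that (1) fails. Let $P$ be the set of isolated points of $S$ with finite orbit. An invariant probability measure vanishes at each point with infinite orbit. If it vanished on $P$, then it would belong to $\Prob(S')$ by Remark~\ref{rem:isolated}. Hence every invariant probability measure gives positive mass to $P$. In particular $P\neq\emptyset$, and the closed invariant set $Z\defeq S\setminus P$ carries no invariant probability measure.

If $P$ were infinite, then it would contain finite invariant sets $P_n$ with $|P_n|\to\infty$. A cluster point of the uniform distributions on these sets would be invariant and would vanish at every isolated point, which is impossible. So $P$ is finite. As $S$ is infinite, $Z$ is non-empty, and $(X,G)$ is exceptional.
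\end{proof}

\begin{thm}\label{thm:dichotomy}
Let $(X,G)$ be a dynamical system and let $k\in\{2,3,\dots\}\cup\{\infty\}$. Then
\[
 \omega_k(X,G)=\begin{cases}
 1&\text{if $(X,G)$ is amenable and not exceptional,}\\
 k&\text{otherwise.}
 \end{cases}
\]
\end{thm}

\begin{proof}
In the first case, Lemma~\ref{lem:exceptional} and Theorem~\ref{thm:variational} give $\kappa(X,\cE)=1$ for all $\cE$. In the second case, $S'$ is non-empty and carries no invariant probability measure. Let $k$ be finite. Theorem~\ref{thm:variational} and the bound $\Lambda_E\leq|E|$ show that $\omega_k(X,G)\leq k$. The reverse inequality follows from the same theorem and Corollary~\ref{cor:singular}, applied to $S'$. Finally, $\omega_\infty(X,G)\geq\omega_k(X,G)$ for every finite $k$.
\end{proof}

\begin{cor}\label{cor:perfect}
Let $(X,G)$ be a dynamical system such that $X$ is perfect and Hausdorff, or such that $G$ has a dense orbit in $X$. For $2\leq k\leq\infty$, we have $\omega_k(X,G)=1$ if $(X,G)$ is amenable, and $\omega_k(X,G)=k$ otherwise.
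\end{cor}

\begin{proof}
Suppose that $(X,G)$ is exceptional, with $S=P\cup Z$. Then $\iota^{-1}(P)$ and $\iota^{-1}(Z)$ are disjoint non-empty open invariant sets, so no orbit is dense. If $X$ is Hausdorff, then $\iota^{-1}(P)$ is moreover finite, so $X$ has an isolated point. Hence neither hypothesis allows an exceptional system, and Theorem~\ref{thm:dichotomy} applies.
\end{proof}

A topological group $G$ acts transitively, by left translations, on the space $G_r$ given by its right uniformity. By definition, $G$ is amenable if this system is. Writing $\omega_k(G)$ for its invariants, we obtain the following extension of the amenability criteria in \cite[Corollaries~6.10 and~7.4]{Sch15}, which exclude discrete groups.

\begin{cor}\label{cor:groups}
Let $G$ be any topological group and let $2\leq k\leq\infty$. Then $\omega_k(G)=1$ if $G$ is amenable, and $\omega_k(G)=k$ otherwise.
\end{cor}

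\section{Mean topological matching number}\label{sec:matching}

The same tools determine the invariant of Schneider and Thom. For finite sets $F,F'\subseteq X$ and a covering $\cU$, let $\mu(F,F',\cU)$ be the largest size of a set $D\subseteq F$ that admits an injection $\phi\colon D\to F'$ such that each pair $\{x,\phi(x)\}$ lies in a member of $\cU$.

\begin{definition}[\cite{ST17}, {\cite[Definition~5.1]{Sch15}}]
The \emph{mean topological matching number} of a dynamical system $(X,G)$ is
\[
 \mu(X,G)\defeq\inf_{E\in\cF_+(G)}\ \inf_{\cU\in\cN(X)}\ \sup_{F\in\cF_+(X)}\ \min_{g\in E}\frac{\mu(F,g(F),\cU)}{|F|}.
\]
\end{definition}

We show that any positive value of this number forces amenability. A related self-improvement, for almost invariant finitely supported measures on topological groups, appears in \cite[Section~3]{ST18}.

\begin{thm}\label{thm:matching}
Let $(X,G)$ be a dynamical system. Then $\mu(X,G)=1$ if $(X,G)$ is amenable, and $\mu(X,G)=0$ otherwise.
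\end{thm}

\begin{proof}
Suppose that $(X,G)$ is amenable, and let $E\in\cF_+(G)$ and $\cU\in\cN(X)$. For a finite set $F\subseteq\iota(X)$, let $\tilde F\subseteq X$ be a set that $\iota$ maps bijectively onto $F$. Then $\iota$ maps $g(\tilde F)$ bijectively onto $g(F)$.

If $S$ is finite or $(X,G)$ is exceptional, then $\iota(X)$ contains a finite non-empty invariant set $F$. Matching points in the same fibre of $\iota$ gives $\mu(\tilde F,g(\tilde F),\cU)=|\tilde F|$ for all $g\in G$. Otherwise, Lemma~\ref{lem:exceptional} provides an invariant $\nu\in\Prob(S')$. Choose a finite open covering $\cO$ of $S$ with $\cU\preceq\iota^{-1}(\cO)$, and apply Proposition~\ref{prop:configuration} with $H\defeq E\cup\{\id_X\}$. Since $\Lambda_H(\nu)=1$, the partition $\cY$ has at most $m$ blocks. For $g\in E$, each of the sets $F$ and $g(F)$ meets exactly $|F|$ blocks. So at least $2|F|-m\geq|F|-b$ blocks meet both. Every block lies in a member of $\cO$, whence $\mu(\tilde F,g(\tilde F),\cU)\geq|\tilde F|-b$. As $|\tilde F|\geq m-b$ can be made arbitrarily large, $\mu(X,G)=1$.

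Conversely, suppose that $0<c<\mu(X,G)$. For each $\alpha=(E,\cU)$ in the directed set $\cF_+(G)\times\cN(X)$, choose $F_\alpha\in\cF_+(X)$ with $\mu(F_\alpha,g(F_\alpha),\cU)\geq c|F_\alpha|$ for all $g\in E$. Let $\nu\in\Prob(S)$ be a cluster point of the measures $\nu_\alpha\defeq|F_\alpha|^{-1}\sum_{x\in F_\alpha}\delta_{\iota(x)}$. Fix $g\in G$, $\epsilon\in(0,1)$ and a continuous function $f\colon S\to[0,1]$. Eventually $g\in E$ and $f\circ\iota$ varies by at most $\epsilon$ on the members of $\cU$. Each matched pair $(x,y)\in F_\alpha\times g(F_\alpha)$ then satisfies $f(\iota(x))+1-f(\iota(y))\geq1-\epsilon$, so that
\[
 \int f\,d\nu_\alpha+\int(1-f)\,d(g\nu_\alpha)\geq c(1-\epsilon).
\]
This inequality passes to $\nu$. By \eqref{eq:meet}, we get $\|\nu\wedge g\nu\|\geq c$ for every $g\in G$. Lemma~\ref{lem:singular} now shows that $(X,G)$ is amenable.
\end{proof}

Theorems~\ref{thm:dichotomy} and~\ref{thm:matching} together give the exact range of validity of \cite[Theorem~6.7]{Sch15}.

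\begin{cor}\label{cor:equation}
A dynamical system $(X,G)$ satisfies $\omega(X,G)=2-\mu(X,G)$ if and only if it is not exceptional. For exceptional systems, $\omega(X,G)=2$ and $\mu(X,G)=1$.
\end{cor}

\section{Hausdorff dimension}\label{sec:dimension}

By the variational principle, upper bounds for $\kappa$ come from measures that are not much distorted by the action. On a compact metric space of Hausdorff dimension $s$, the natural candidate is the $s$-dimensional Hausdorff measure, but this may be zero or infinite. In this last section we show that there is always a probability measure that obeys the same distortion bounds.

Let $(Z,d)$ be a non-empty compact metric space, with open balls $B(x,r)$. A measure $\lambda$ on $Z$ is called \emph{$t$-Frostman} if $\lambda\neq0$ and there is a constant $C$ with $\lambda(B(x,r))\leq Cr^t$ for all $x\in Z$ and $r>0$. Every probability measure is $0$-Frostman. We need Frostman's lemma for compact metric spaces and its elementary converse, the mass distribution principle.

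\begin{lem}[\cite{How95}, {\cite[Theorem~8.17]{Mat95}}]\label{lem:frostman}
Let $t>0$. If $t<\dim_H Z$, then $Z$ carries a $t$-Frostman probability measure. If $Z$ carries a $t$-Frostman measure, then $t\leq\dim_H Z$.
\end{lem}

\begin{definition}
A continuous function $a\colon Z\to(0,\infty)$ is a \emph{stretch bound} for a homeomorphism $g$ of $Z$ if there is $r_0>0$ such that $d(g(x),g(y))\leq a(x)\,d(x,y)$ whenever $d(x,y)<r_0$.
\end{definition}

For instance, every positive Lipschitz constant is a stretch bound. In the next proof we iterate an averaging operator and estimate the measures of balls up to an exponentially small error. An estimate of this shape appears in \cite{GKM22} for the averaging operator of a random walk. Here the operator has place-dependent weights, which are supplied by a separation argument.

\begin{thm}\label{thm:subconformal}
Let $Z$ be a non-empty compact metric space with $s\defeq\dim_H Z<\infty$. Then there exists $\nu\in\Prob(Z)$ such that
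\[
 \nu(g(A))\leq\int_A a^s\,d\nu
\]
for every homeomorphism $g$ of $Z$, every stretch bound $a$ for $g$, and every Borel set $A\subseteq Z$.
\end{thm}

\begin{proof}
The required inequalities say that $\int(f\circ g^{-1}-fa^s)\,d\nu\leq0$ for all such $g$ and $a$ and all non-negative $f\in C(Z)$. Each of these conditions is closed in $\nu$. Suppose that no $\nu$ satisfies all of them. By compactness, there are finitely many triples $(g_j,a_j,f_j)$, $j=1,\dots,m$, such that the compact convex set
\[
 \Bigl\{\Bigl(\int(f_j\circ g_j^{-1}-f_ja_j^s)\,d\nu\Bigr)_{j=1}^m\Bigm|\nu\in\Prob(Z)\Bigr\}\subseteq\mathbb R^m
\]
is disjoint from $(-\infty,0]^m$. Hence some linear functional with non-negative coefficients is strictly positive on this set. Absorbing the coefficients into the functions $f_j$ and evaluating at point masses, we obtain
\[
 v\defeq\sum_{j}f_j\circ g_j^{-1}>\sum_j f_ja_j^s\geq0\qquad\text{everywhere on }Z.
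\]
The continuous non-negative functions $q_j\defeq f_j/v$ thus satisfy $\sum_jq_ja_j^s<1$. By compactness of $Z$, there are $\theta\in(0,1)$ and $\epsilon>0$ such that
\begin{equation}\label{eq:contraction}
 \sum_j(q_j(x)+\epsilon)\,a_j(x)^t\leq\theta\qquad(x\in Z,\ |t-s|\leq\epsilon).
\end{equation}
Choose $r_0>0$ such that, for all $j$, all $x\in Z$ and all $r\leq r_0$,
\begin{equation}\label{eq:balls}
 q_j\leq q_j(x)+\epsilon\ \text{ on }B(x,r),\qquad g_j(B(x,r))\subseteq B(g_j(x),a_j(x)r).
\end{equation}

For a measure $\lambda$ on $Z$, define $T\lambda\defeq\sum_jq_j\cdot(g_j^{-1}\lambda)$. Then
\begin{equation}\label{eq:mass}
 \int v\,d(T\lambda)=\sum_j\int f_j\circ g_j^{-1}\,d\lambda=\int v\,d\lambda .
\end{equation}
Put $t_0\defeq\max\{0,s-\epsilon\}$ and $t_1\defeq s+\epsilon$. Either $t_0=0$ or $0<t_0<s$. So Lemma~\ref{lem:frostman} lets us choose $\lambda_0\in\Prob(Z)$ and $C_0$ with $\lambda_0(B(x,r))\leq C_0r^{t_0}$ for all $x$ and $r$. Let $\lambda_n\defeq T^n\lambda_0$ and $R\defeq\max v/\min v$. By \eqref{eq:mass}, we have $R^{-1}\leq\|\lambda_n\|\leq R$ for all $n$. With $C_1\defeq Rr_0^{-t_1}$, we claim that
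\begin{equation}\label{eq:induction}
 \lambda_n(B(x,r))\leq C_1r^{t_1}+\theta^nC_0r^{t_0}\qquad(n\geq0,\ x\in Z,\ r>0).
\end{equation}
This is clear for $n=0$. It is also clear for $r\geq r_0$, because then $C_1r^{t_1}\geq R$. If it holds for some $n$, and $r<r_0$, then \eqref{eq:balls} and \eqref{eq:contraction} give
\begin{align*}
 \lambda_{n+1}(B(x,r))&\leq\sum_j(q_j(x)+\epsilon)\,\lambda_n\bigl(B(g_j(x),a_j(x)r)\bigr)\\
 &\leq\sum_j(q_j(x)+\epsilon)\bigl(C_1a_j(x)^{t_1}r^{t_1}+\theta^nC_0a_j(x)^{t_0}r^{t_0}\bigr)\\
 &\leq\theta C_1r^{t_1}+\theta^{n+1}C_0r^{t_0}.
\end{align*}
So \eqref{eq:induction} follows by induction.

Let $\lambda$ be the limit of a convergent subsequence of $(\lambda_n)$. Then $\|\lambda\|\geq R^{-1}$. Since balls are open, \eqref{eq:induction} implies $\lambda(B(x,r))\leq C_1r^{t_1}$ for all $x$ and $r$. By Lemma~\ref{lem:frostman}, $\dim_H Z\geq t_1>s$, which is absurd.
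\end{proof}

Now let $X$ be a precompact pseudo-metric space. Its Samuel compactification is its Hausdorff completion $\hat X$, a compact metric space. Let $\Aut_L(X)$ be the group of \emph{Lipschitz-automorphisms} of $X$, i.e., of Lipschitz bijections with Lipschitz inverse.

\begin{thm}\label{thm:dimension}
Let $X$ be a precompact pseudo-metric space with $s\defeq\dim_H\hat X<\infty$. Let $E\in\cF_+(\Aut(X))$ and $L\geq1$ be such that $g^{-1}$ is $L$-Lipschitz for every $g\in E$. Then
\[
 \kappa(X,\{E\})\leq L^s .
\]
In particular, if $\dim_H\hat X=0$, then $(X,\Aut_L(X))$ is amenable and $\omega_k(X,\Aut_L(X))=1$ for $2\leq k\leq\infty$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:variational}, we may assume that $S=\hat X$ is infinite. For $g\in E$, the map $g^{-1}$ induces an $L$-Lipschitz homeomorphism of $S'$, and $\dim_H S'\leq s$. Theorem~\ref{thm:subconformal}, applied to $S'$, yields $\nu\in\Prob(S')$ with $g\nu\leq L^s\nu$ for all $g\in E$. Hence $\kappa(X,\{E\})\leq\Lambda_E(\nu)\leq L^s$ by Theorem~\ref{thm:variational}. If $s=0$, then this gives $\omega_\infty(X,\Aut_L(X))=1$, and the remaining assertions follow from Theorem~\ref{thm:dichotomy}.
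\end{proof}

The Hausdorff dimension of $\hat X$ is at most the upper box dimension of $X$, so Theorem~\ref{thm:dimension} contains \cite[Theorem~8.2]{Sch15}. Its hypothesis is strictly weaker. To see this, split $\mathbb N$ into two sets of lower density zero, and consider the binary sequences whose support lies in one of the two, with the metric $d(x,y)=2^{-\min\{i\mid x_i\neq y_i\}}$. This compact space has Hausdorff dimension zero, although at least $2^{n/2}$ balls of radius $2^{-n}$ are needed to cover it, for every $n$.

We conclude by showing that Theorem~\ref{thm:dimension} is optimal in every positive dimension.

\begin{prop}\label{prop:sharp}
For every $s\in(0,\infty)$ there are a compact metric space $X$ with $\dim_H X=s$, a number $L>1$, and a finite symmetric set $E$ of $L$-Lipschitz automorphisms of $X$ such that $\kappa(X,\{E\})=L^s$. Moreover, $(X,\Aut_L(X))$ is not amenable.
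\end{prop}

\begin{proof}
Let $E$ consist of the two generators of the free group of rank two and their inverses. Let $X$ be the space of infinite reduced words over $E$, on which the group acts by left multiplication. Put $L\defeq3^{1/s}$, and let distinct words whose longest common prefix has length $n$ be at distance $L^{-n}$. Then each $g\in E$ is $L$-Lipschitz. There are $4\cdot3^{n-1}$ cylinders of length $n\geq1$, each of diameter $L^{-n}$, so $\dim_H X\leq s$. The measure giving equal mass to all cylinders of a given length is $s$-Frostman, so $\dim_H X=s$.

For $g\in E$, let $[g]$ be the set of words beginning with $g$. These four sets partition $X$, and $g^{-1}([g])=X\setminus[g^{-1}]$. Hence every $\nu\in\Prob(X)$ satisfies
\[
 \Lambda_E(\nu)\geq\sum_{g\in E}(g\nu)([g])=\sum_{g\in E}\bigl(1-\nu([g^{-1}])\bigr)=3=L^s .
\]
In particular, no $\nu$ is invariant. Theorems~\ref{thm:variational} and~\ref{thm:dimension} give $\kappa(X,\{E\})=L^s$.
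\end{proof}

\begin{remark}
The completion cannot be replaced by $X$ itself in Theorem~\ref{thm:dimension}. An orbit of the free group in the example above is countable and dense. It therefore has Hausdorff dimension zero, while its Lipschitz-automorphisms preserve no mean.
\end{remark}

\end{document}
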